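\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ssc}{\mathscr{S}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\tfr}{\mathfrak{t}}
\newcommand{\wt}{\widetilde}
\newcommand{\ovl}{\overline}
\newcommand{\wC}{\wt{\C}}
\newcommand{\wE}{\wt{\E}}
\newcommand{\ws}{\wt{\sfr}}
\newcommand{\oC}{\ovl{\C}}
\newcommand{\oS}{\ovl{\Ssc}}
\newcommand{\CEs}{(\C,\E,\sfr)}
\newcommand{\wCEs}{(\wC,\wE,\ws)}
\newcommand{\DFt}{(\D,\F,\tfr)}
\newcommand{\Ab}{\mathit{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\colon}
\newcommand{\ot}{\otimes}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right]}
\newcommand{\row}[2]{[\,#1\ \ {#2}\,]}

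\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Localization by extension of scalars]{Localization of extriangulated categories by extension of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakaoka, Ogawa and Sakai proved that the localization of an extriangulated category at a suitable multiplicative system carries a universal extriangulated structure. We give a short proof of their theorem in full. The extension bifunctor is obtained by extension of scalars, and the triangles are those isomorphic to images of triangles. One lifting property then supplies the uniqueness of realizations and most of what the axioms require. The proof does not use the $2$-out-of-$3$ hypothesis, and the given category need only be weakly extriangulated.
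\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Extriangulated categories, due to Nakaoka and Palu \cite{NP}, place exact and triangulated categories in one framework. Nakaoka, Ogawa and Sakai \cite[Theorem~3.5]{NOS} established a localization theorem in this framework which contains both the Serre quotient \cite{Ga} and the Verdier quotient \cite{V}. It underlies later quotient constructions such as those of \cite{O,MO}. Our purpose is to give a short proof of this theorem.

The earlier work closest to ours is the following.
\begin{itemize}
\item[(i)] In \cite{NOS}, the new extensions are equivalence classes of two-sided fractions. Their sum, the two actions of morphisms and the realization are defined on representatives. Much of the proof checks that these operations are well defined and functorial.
\item[(ii)] He, He and Zhou \cite{HHZ} adapt the same construction to $n$-exangulated categories.
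\item[(iii)] It is remarked in \cite[\S3.2]{NOS} that the new bifunctor can be written as a coend, but explicit fractions are used there in order to construct the realization. Mendoza, Santiago and Velasco \cite[\S3]{MSV} develop the coend description while recalling the theorem from \cite{NOS}.
\item[(iv)] For triangulated categories, Verdier \cite{V} takes as distinguished triangles those isomorphic to images of distinguished triangles.
\end{itemize}

We show that the coend in (iii) and the definition in (iv) together make the verifications in (i) unnecessary. In the statement below, $\Ssc$ is a set of morphisms of $\C$ which contains the isomorphisms and is closed under composition and finite direct sums. It determines an ideal quotient $\oC$ of $\C$ and a set $\oS$ of morphisms of $\oC$. The precise form is Theorem~\ref{ThmMain}.

\begin{introthm}
Let $\CEs$ be a weakly extriangulated category. Assume the following.
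\begin{itemize}
\item[{\rm (MR2)}] $\oS$ is a multiplicative system in $\oC$.
\item[{\rm (MR3)}] Any morphism of extensions with both components in $\oS$ can be completed in $\oC$ by a member of $\oS$ between the middle terms of their realizations.
\end{itemize}
Then the localization $\wC$ of $\C$ at $\Ssc$ is weakly extriangulated, and $\C\to\wC$ is the universal exact functor inverting $\Ssc$. It is extriangulated if the following also holds.
\begin{itemize}
\item[{\rm (MR4)}] The morphisms of $\oC$ obtained by composing an inflation with members of $\oS$ on both sides are closed under composition, and likewise for deflations.
\end{itemize}
\end{introthm}

The labels are those of \cite{NOS}, where one also assumes that $\C$ is extriangulated and that $\oS$ has the $2$-out-of-$3$ property (MR1).

The proof has two steps. First we put $\wE=\wC\ot_{\C}\E\ot_{\C}\wC$, which is a bifunctor with the right universal property by construction. Since tensor products preserve colimits, denominators can be cleared in $\wE$ (Proposition~\ref{PropFrac}). Second, we use this to lift every morphism of $\wE$-extensions to a morphism of triangles (Proposition~\ref{PropLift}). The lifting shows that realizations are unique, gives the exactness of the connecting maps, and reduces the remaining axioms to statements in $\C$.

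Section~\ref{SecReview} collects the definitions and the classical calculus of fractions, which is the only result we use without proof. Section~\ref{SecLoc} proves the theorem. Section~\ref{SecRel} compares the argument with that of \cite{NOS} and records the steps taken from there.

\bigskip

Throughout, $\C$ is a small additive category, and composition is written by juxtaposition. A morphism $x$ is a \emph{weak kernel} of $y$ if $yx=0$ and every $f$ with $yf=0$ factors through $x$. Numbered references to \cite{NOS} follow its arXiv version.

\section{Review of extriangulated categories and fractions}\label{SecReview}

Let $\E\co\C^{\op}\times\C\to\Ab$ be a biadditive functor. Its elements are called \emph{extensions}. We use bimodule notation: for $\delta\in\E(C,A)$, $a\co A\to A'$ and $c\co C'\to C$, we write $a\delta c$ for $a_*c^*\delta\in\E(C',A')$.

\begin{dfn}
A \emph{triangle} $T=(x,y,\delta)$ consists of morphisms $A\xrightarrow{x}B\xrightarrow{y}C$ and an extension $\delta\in\E(C,A)$. Primes and indices on $T$ are passed on to its constituents. A \emph{morphism} $(a,b,c)\co T\to T'$ consists of $a\co A\to A'$, $b\co B\to B'$ and $c\co C\to C'$ such that
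\[ bx=x'a,\qquad cy=y'b,\qquad a\delta=\delta'c. \]
It is an isomorphism exactly when $a,b,c$ are invertible. Two triangles are \emph{equivalent} if there is an isomorphism of the form $(1,b,1)$ between them.

A \emph{realization} $\sfr$ chooses, for every $\delta$, one equivalence class of triangles with extension $\delta$. The members $(x,y,\delta)$ of these classes are the \emph{$\sfr$-triangles}. The morphisms $x$ and $y$ occurring in them are the \emph{$\sfr$-inflations} and the \emph{$\sfr$-deflations}, respectively.
\end{dfn}

We take the axioms in the form used in \cite[Definition~2.4]{NOS}, which comes from \cite{HLN,BBGH}.

\begin{dfn}
The triple $\CEs$ is \emph{weakly extriangulated} if it satisfies the following conditions and their duals (C1$'$), (C2$'$), (C3$'$).
\begin{itemize}
\item[(C1)] For every $\sfr$-triangle $T$ and every object $X$, the sequence
\[ \C(X,A)\xrightarrow{x\cdot}\C(X,B)\xrightarrow{y\cdot}\C(X,C)\xrightarrow{\delta\cdot}\E(X,A) \]
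is exact.
\item[(C2)] For every object $A$, the triangle $(1_A,\,A\to0,\,0)$ is an $\sfr$-triangle.
\item[(C3)] Given $\sfr$-triangles $T=(x,y,\delta)$ and $T'=(x',y',a\delta)$, there is a morphism $(a,b,1)\co T\to T'$ such that $\big(\col{x}{a},\row{b}{-x'},\delta y'\big)$ is an $\sfr$-triangle.
\end{itemize}
Explicitly, (C3$'$) says that for $\sfr$-triangles $T=(x,y,\delta)$ and $T'=(x',y',\delta c)$ there is a morphism $(1,b,c)\co T'\to T$ such that $\big(\col{-y'}{b},\row{c}{y},x'\delta\big)$ is an $\sfr$-triangle. The triple is \emph{extriangulated} if it also satisfies the following condition and its dual (C4$'$).
\begin{itemize}
\item[(C4)] A composite of $\sfr$-inflations is an $\sfr$-inflation.
\end{itemize}
\end{dfn}

By (C1) and (C1$'$), every $\sfr$-triangle satisfies $yx=0$, $\delta y=0$ and $x\delta=0$. The next two lemmas are standard (compare \cite[\S3]{NP}), and we include their proofs.

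\begin{lem}\label{LemIso}
Let $T,T'$ be triangles in which $x,x'$ are weak kernels of $y,y'$, respectively. If $(a,b,c)\co T\to T'$ and $(a^{-1},b',c^{-1})\co T'\to T$ are morphisms, then $b$ is invertible.
\end{lem}
\begin{proof}
The morphism $e=1-b'b$ satisfies $ex=0$ and $ye=0$. Hence $e=xh$ for some $h$, and $e^2=exh=0$. So $b'b=1-e$ is invertible, and by symmetry so is $bb'$.
\end{proof}

\begin{lem}\label{LemBasic}
Let $\CEs$ be weakly extriangulated.
\begin{enumerate}
\item If $T,T'$ are $\sfr$-triangles and $a\delta=\delta'c$, there is a morphism $(a,b,c)\co T\to T'$.
\item A triangle isomorphic to an $\sfr$-triangle is an $\sfr$-triangle.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take an $\sfr$-triangle $T''$ with extension $a\delta=\delta'c$, and compose the morphisms $T\to T''\to T'$ given by (C3) and (C3$'$).

(2) Let $(a,b,c)\co T\to T'$ be an isomorphism, where $T$ is an $\sfr$-triangle. Take an $\sfr$-triangle $T''$ with extension $\delta'$. Applying (1) to $(a,c)$ and to $(a^{-1},c^{-1})$, we get from Lemma~\ref{LemIso} an isomorphism $(a,b'',c)\co T\to T''$. Then $(1,b''b^{-1},1)$ is an equivalence from $T'$ to $T''$.
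\end{proof}

\begin{dfn}[\cite{BTS}, {\cite[Definition~2.11]{NOS}}]
Let $\CEs$ and $\DFt$ be weakly extriangulated. An additive functor $F\co\C\to\D$ and a natural transformation $\phi\co\E\Rightarrow\F(F-,F-)$ induce a functor $T\mapsto FT=(Fx,Fy,\phi(\delta))$ on triangles. The pair $(F,\phi)$ is an \emph{exact functor} if it sends $\sfr$-triangles to $\tfr$-triangles. Exact functors are composed componentwise. A \emph{natural transformation of exact functors} $(F,\phi)\Rightarrow(G,\psi)$ is a natural transformation $\eta\co F\Rightarrow G$ with $\eta_A\,\phi(\delta)=\psi(\delta)\,\eta_C$ for all $\delta\in\E(C,A)$.
\end{dfn}

A set $\Sigma$ of morphisms in a small additive category $\A$ is a \emph{multiplicative system} if it contains the identities, is closed under composition, and satisfies the following conditions and their duals.
\begin{itemize}
\item If $u\in\Sigma$ and $f$ have the same domain, then $u'f=f'u$ for some $u'\in\Sigma$ and some $f'$.
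\item If $fv=0$ for some $v\in\Sigma$, then $uf=0$ for some $u\in\Sigma$.
\end{itemize}

\begin{fact}[{\cite[Ch.~I, \S\S2--3]{GZ}, \cite[\S7.1]{KS}}]\label{FactGZ}
For a multiplicative system $\Sigma$, the localization $q\co\A\to\A[\Sigma^{-1}]$ is an additive functor between additive categories and is the identity on objects. The maps $f\mapsto q(u)^{-1}q(f)$ and $g\mapsto q(g)q(v)^{-1}$ induce isomorphisms of functors
\[ \varinjlim_{u\co A\to X}\A(-,X)\cong\A[\Sigma^{-1}](q-,A),\qquad
\varinjlim_{v\co Z\to C}\A(Z,-)\cong\A[\Sigma^{-1}](C,q-). \]
Here $u,v$ range over $\Sigma$, the transition maps come from all morphisms of $\A$ under $A$, respectively over $C$, and both colimits are filtered.
\end{fact}

In particular, every morphism of $\A[\Sigma^{-1}]$ is both a left and a right fraction, and $q(f)=0$ if and only if $fv=0$ for some $v\in\Sigma$.

\section{Localization}\label{SecLoc}

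From now on $\CEs$ is weakly extriangulated, and $\Ssc$ is a set of morphisms of $\C$ subject to the following condition.
\begin{itemize}
\item[(M0)] $\Ssc$ contains the isomorphisms and is closed under composition and finite direct sums.
\end{itemize}
Let $\N_{\Ssc}$ be the full subcategory of objects $N$ for which $0\to N$ and $N\to0$ lie in $\Ssc$. By (M0), it contains $0$ and is closed under finite direct sums. Fix any full subcategory $\N\subseteq\N_{\Ssc}$ with these two properties. The choice in \cite{NOS} is $\N=\N_{\Ssc}$.

Let $\oC=\C/[\N]$ be the quotient by the morphisms which factor through an object of $\N$, and write $\ovl f$ for the class of $f$. Let $\oS$ consist of the finite composites of isomorphisms of $\oC$ and classes of members of $\Ssc$. Finally put
\[ \W=\{f\mid \ovl f\in\oS\}. \]
This set contains $\Ssc$ and is closed under composition.

\subsection{Statement of the theorem}

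\begin{thm}\label{ThmMain}
Assume the following conditions.
\begin{itemize}
\item[{\rm (MR2)}] $\oS$ is a multiplicative system in $\oC$.
\item[{\rm (MR3)}] If $T,T'$ are $\sfr$-triangles and $a,c\in\W$ satisfy $a\delta=\delta'c$, then there is $b\in\W$ with $\ovl{bx}=\ovl{x'a}$ and $\ovl{cy}=\ovl{y'b}$.
\end{itemize}
Let $Q\co\C\to\wC$ be the localization of $\C$ at $\Ssc$.
\begin{enumerate}
\item There are a weakly extriangulated structure $\wCEs$ and an exact functor $(Q,\mu)\co\CEs\to\wCEs$.
\item For every weakly extriangulated category $\DFt$, the following hold.
\begin{itemize}
\item[{\rm (i)}] Each exact functor $(F,\phi)\co\CEs\to\DFt$ inverting $\Ssc$ equals $(\wt F,\wt\phi)\circ(Q,\mu)$ for a unique exact functor $(\wt F,\wt\phi)$.
\item[{\rm (ii)}] Each natural transformation $\eta\co(F,\phi)\Rightarrow(G,\psi)$ of such exact functors equals $\wt\eta\circ(Q,\mu)$ for a unique natural transformation of exact functors $\wt\eta\co(\wt F,\wt\phi)\Rightarrow(\wt G,\wt\psi)$.
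\end{itemize}
\item The triple $\wCEs$ is extriangulated if the following also holds.
\begin{itemize}
\item[{\rm (MR4)}] The set $\{\ovl{w'xw}\mid x\text{ an $\sfr$-inflation},\ w,w'\in\W\}$ is closed under composition, and so is its analogue for $\sfr$-deflations.
\end{itemize}
\end{enumerate}
\end{thm}

The case $\N=\N_{\Ssc}$ contains \cite[Theorem~3.5]{NOS}. For $\N=0$ we have $\oC=\C$ and $\W=\Ssc$, which gives the following form of \cite[Corollary~3.4]{NOS} with no further argument.

\begin{cor}
Suppose that $\Ssc$ is a multiplicative system in $\C$, and that in Lemma~\ref{LemBasic}~{\rm(1)} one can take $b\in\Ssc$ whenever $a,c\in\Ssc$. Then {\rm(1)} and {\rm(2)} of Theorem~\ref{ThmMain} hold, and {\rm(3)} holds with {\rm(MR4)} read in $\C$.
\end{cor}

We assume (MR2) and (MR3) for the rest of the section. The hypotheses and all the constructions below are self-dual, so we prove only one of each pair of dual assertions.

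\subsection{Construction of the bifunctor $\wE$}

We may take $Q$ to be the composite $\C\to\oC\to\oC[\oS^{-1}]$. Indeed, this composite inverts $\Ssc$. Conversely, let $F$ be any functor inverting $\Ssc$, and let $g=f+ji$ with $i\co X\to N$ and $N\in\N$. The projection $X\oplus N\to X$ lies in $\Ssc$ by (M0), so $F$ identifies its two sections $\col{1}{0}$ and $\col{1}{i}$. Composing with $\row{f}{j}$ gives $Ff=Fg$. Thus $F$ factors uniquely through $\oC$, and then uniquely through $\oC[\oS^{-1}]$.

We write $\wt f=Q(f)$. By Fact~\ref{FactGZ}, every morphism of $\wC$ has the forms $\wt u^{-1}\wt a$ and $\wt c\,\wt v^{-1}$ with $u,v\in\W$.

\begin{lem}\label{LemN}
Let $T$ be an $\sfr$-triangle. If $C\in\N$, then $x\in\W$. If $A\in\N$, then $y\in\W$.
\end{lem}
\begin{proof}
Let $C\in\N$. Apply (MR3) to the $\sfr$-triangles $(1_A,\,A\to0,\,0)$ and $T$, with $a=1_A$ and $c\co0\to C$. The resulting $b\in\W$ satisfies $\ovl b=\ovl x$. The other assertion is dual.
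\end{proof}

We use the usual tensor product over $\C$ (see \cite{Mi}). For additive functors $U\co\C^{\op}\to\Ab$ and $V\co\C\to\Ab$, the abelian group $U\ot\E\ot V$ is generated by symbols $\alpha\ot\delta\ot\gamma$ with $\alpha\in U(X)$, $\delta\in\E(Z,X)$ and $\gamma\in V(Z)$. The relations are additivity in each slot and
\begin{equation}\label{EqRel}
\alpha a\ot\delta\ot c\gamma=\alpha\ot a\delta c\ot\gamma
\end{equation}
for morphisms $a,c$ of $\C$. This group is a cokernel of a map between direct sums of tensor products of abelian groups, so it preserves colimits in $U$ and in $V$. Moreover, $a\ot\delta\ot c\mapsto a\delta c$ is a natural isomorphism
\begin{equation}\label{EqYoneda}
\C(-,X)\ot\E\ot\C(Z,-)\cong\E(Z,X),
\end{equation}
with inverse $\delta\mapsto1\ot\delta\ot1$.

\begin{dfn}\label{DefE}
Put
\[ \wE(C,A)=\wC(Q-,A)\ot\E\ot\wC(C,Q-),\qquad \mu(\delta)=\wt\delta=1\ot\delta\ot1. \]
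\end{dfn}

Composition in the outer slots makes $\wE$ a biadditive functor on $\wC$, with $\alpha\ot\delta\ot\gamma=\alpha\wt\delta\gamma$. The map $\mu$ is natural by \eqref{EqRel}. We need only the following two facts about $\wE$.

\begin{prop}\label{PropFrac}
The following hold.
\begin{enumerate}
\item Every $\wE$-extension has the form $\wt u^{-1}\wt\delta\,\wt v^{-1}$ with $u,v\in\W$.
\item If $\wt\delta=0$, then $u\delta v=0$ for some $u,v\in\W$.
\end{enumerate}
\end{prop}
\begin{proof}
As a functor on $\C$, $\oC(-,X)$ is the cokernel of $\bigoplus_{j}\C(-,N)\to\C(-,X)$, where $j$ runs over the morphisms $N\to X$ with $N\in\N$. The dual holds for $\oC(Z,-)$. Hence \eqref{EqYoneda} gives
\[ \oC(-,X)\ot\E\ot\oC(Z,-)\cong\E(Z,X)/K(Z,X), \]
where $K(Z,X)$ is generated by the elements $j\rho$ and $\sigma i$ with $\rho\in\E(Z,N)$, $\sigma\in\E(N',X)$ and $N,N'\in\N$. Since $\N$ is closed under finite direct sums, every element of $K(Z,X)$ has the form $j\rho+\sigma i$. Substituting the colimits of Fact~\ref{FactGZ} into Definition~\ref{DefE}, we obtain a filtered colimit
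\[ \wE(C,A)\cong\varinjlim_{\ovl u\co A\to X,\ \ovl v\co Z\to C}\E(Z,X)/K(Z,X), \]
in which the class of $\delta$ at the index $(\ovl u,\ovl v)$ corresponds to $\wt u^{-1}\wt\delta\,\wt v^{-1}$. This proves (1).

If $\wt\delta=0$, then the class of $\delta$ at the index $(1,1)$ vanishes at some index $(\ovl u,\ovl v)$. That is, $u\delta v=j\rho+\sigma i$ as above. Take $\sfr$-triangles $(x_1,y_1,\rho)$ and $(x_2,y_2,\sigma)$. Then $\rho y_1=0$ and $x_2\sigma=0$, so $(x_2u)\delta(vy_1)=0$. As $y_1,x_2\in\W$ by Lemma~\ref{LemN}, this proves (2).
\end{proof}

\subsection{Construction of the realization $\ws$}

For a triangle $T$ in $\C$ we write $QT=(\wt x,\wt y,\wt\delta)$.

\begin{dfn}\label{DefDist}
A triangle $\Delta=(\xi,\zeta,\theta)$ for $(\wC,\wE)$ is \emph{distinguished} if it is isomorphic to $QT$ for some $\sfr$-triangle $T$.
\end{dfn}

\begin{lem}\label{LemWeakKer}
In a distinguished triangle, $\theta\zeta=0$ and $\xi$ is a weak kernel of $\zeta$.
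\end{lem}
\begin{proof}
We may assume $\Delta=QT$. Then $\wt\delta\,\wt y=0$ and $\wt y\,\wt x=0$. Let $\wt f\,\wt v^{-1}$ be a morphism killed by $\wt y$. After composing $f$ and $v$ on the right with a member of $\W$, we have $\ovl{yf}=0$. So $yf=ji$ for some $j\co N\to C$ with $N\in\N$.

Take an $\sfr$-triangle $(x',y',\delta j)$, and let $b$ be given by (C3$'$). Then $bx'=x$, and $\col{-y'}{b}$ is a weak kernel of $\row{j}{y}$ by (C1). Since $\row{j}{y}\col{-i}{f}=0$, the morphism $f$ factors through $b$. By Lemma~\ref{LemN} we have $x'\in\W$, so $\wt b=\wt x\,Q(x')^{-1}$. Hence $\wt f\,\wt v^{-1}$ factors through $\wt x$.
\end{proof}

The next proposition is the central step.

\begin{prop}\label{PropLift}
Let $\Delta,\Delta'$ be distinguished triangles, and let $\alpha,\gamma$ be morphisms of $\wC$ with $\alpha\theta=\theta'\gamma$. Then there is a morphism $(\alpha,\beta,\gamma)\co\Delta\to\Delta'$. It is an isomorphism if $\alpha$ and $\gamma$ are invertible.
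\end{prop}
\begin{proof}
We may assume $\Delta=QT$ and $\Delta'=QT'$. Write $\alpha=\wt u^{-1}\wt a$ and $\gamma=\wt c\,\wt v^{-1}$ with $u,v\in\W$. The hypothesis says that $\mu(a\delta v-u\delta'c)=0$. By Proposition~\ref{PropFrac}~(2), there are $u',v'\in\W$ with $u'(a\delta v-u\delta'c)v'=0$. Replacing $a,u,c,v$ by $u'a,u'u,cv',vv'$ leaves $\alpha$ and $\gamma$ unchanged and gives
\[ a(\delta v)=(u\delta')c. \]
Take $\sfr$-triangles $T_1$ and $T_2$ with extensions $\delta v$ and $u\delta'$. We obtain morphisms
\[ QT\xleftarrow{\ (1,\,\wt w_1,\,\wt v)\ }QT_1\xrightarrow{\ (\wt a,\,\wt b,\,\wt c)\ }QT_2\xleftarrow{\ (\wt u,\,\wt w_2,\,1)\ }QT'. \]
The middle one comes from Lemma~\ref{LemBasic}~(1). The outer ones come from (MR3), so $w_1,w_2\in\W$ and they are isomorphisms. The resulting morphism $QT\to QT'$ has outer components $\alpha$ and $\gamma$.

If $\alpha$ and $\gamma$ are invertible, the same argument gives a morphism $(\alpha^{-1},\beta',\gamma^{-1})$ in the other direction. Then $\beta$ is invertible by Lemmas~\ref{LemIso} and~\ref{LemWeakKer}.
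\end{proof}

\begin{cor}\label{CorReal}
There is a realization $\ws$ of $\wE$ whose $\ws$-triangles are exactly the distinguished triangles.
\end{cor}
\begin{proof}
Write a given $\wE$-extension as $\theta=\wt u^{-1}\wt\delta\,\wt v^{-1}$ by Proposition~\ref{PropFrac}~(1), and take an $\sfr$-triangle $T=(x,y,\delta)$. Then $(\wt x\wt u,\wt v\wt y,\theta)$ is isomorphic to $QT$ through $(\wt u,1,\wt v^{-1})$, so it is distinguished. Any two distinguished triangles with extension $\theta$ are equivalent, by Proposition~\ref{PropLift} for $\alpha=1$ and $\gamma=1$. Hence these triangles form exactly one equivalence class, which we take as $\ws(\theta)$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{ThmMain} {\rm(1)}]
By definition, $(Q,\mu)$ sends $\sfr$-triangles to $\ws$-triangles. In particular (C2) and (C2$'$) hold in $\wC$.

For (C1), by Lemma~\ref{LemWeakKer} it remains to show that any $\gamma\co X\to C$ with $\theta\gamma=0$ factors through $\zeta$. Apply Proposition~\ref{PropLift} to the distinguished triangles $(0\to X,\,1_X,\,0)$ and $\Delta$, with outer components $0$ and $\gamma$. This gives $\beta$ with $\gamma=\zeta\beta$.

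For (C3), let $\Delta=(\xi,\zeta,\theta)$ and $\Delta'=(\xi',\zeta',\alpha\theta)$ be distinguished. Choose an $\sfr$-triangle $T$ and an isomorphism $(\kappa,\lambda,\nu)\co\Delta\to QT$. Write $\alpha\kappa^{-1}=\wt u^{-1}\wt a$, and take an $\sfr$-triangle $T'=(x',y',a\delta)$. Since $\wt u(\alpha\theta)=\wt a\kappa\theta=(\wt a\wt\delta)\nu$, Proposition~\ref{PropLift} gives an isomorphism $(\wt u,\lambda',\nu)\co\Delta'\to QT'$. Let $(a,b,1)\co T\to T'$ be given by (C3) in $\C$. The composite $\Delta\to QT\to QT'\to\Delta'$ is $(\alpha,\beta,1)$, where $\lambda'\beta=\wt b\lambda$. We have
\[ \col{\lambda\xi}{\wt u\alpha}=\col{\wt x}{\wt a}\kappa,\qquad
\lambda'\row{\beta}{-\xi'}=\row{\wt b\lambda}{-\wt x'\wt u},\qquad
\kappa\theta\zeta'=\wt\delta\nu\zeta'=\wt\delta\,\wt y'\lambda'. \]
These equalities say that $(\kappa,\lambda\oplus\wt u,\lambda')$ is an isomorphism
\[ \big(\col{\xi}{\alpha},\row{\beta}{-\xi'},\theta\zeta'\big)\longrightarrow
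Q\big(\col{x}{a},\row{b}{-x'},\delta y'\big). \]
So the triangle on the left is distinguished, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain} {\rm(2)}]
(i) There is a unique functor $\wt F$ with $\wt FQ=F$. It is additive because parallel morphisms of $\wC$ have a common denominator. Naturality and the requirement $\wt\phi(\wt\delta)=\phi(\delta)$ force
\[ \wt\phi(\alpha\ot\delta\ot\gamma)=\wt F(\alpha)\,\phi(\delta)\,\wt F(\gamma). \]
The right-hand side is additive in each slot and respects \eqref{EqRel}, so this formula defines a natural transformation $\wt\phi$. The pair $(\wt F,\wt\phi)$ sends a triangle isomorphic to $QT$ to one isomorphic to $FT$. It is therefore exact, by Lemma~\ref{LemBasic}~(2) for $\D$.

(ii) Since $Q$ is the identity on objects, we must put $\wt\eta_A=\eta_A$. This is natural with respect to the morphisms $\wt f$, hence also with respect to their inverses and composites. For a generator $\alpha\ot\delta\ot\gamma$ of $\wE(C,A)$ with $\delta\in\E(Z,X)$, we have
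\begin{align*}
\eta_A\,\wt F(\alpha)\phi(\delta)\wt F(\gamma)
&=\wt G(\alpha)\,\eta_X\phi(\delta)\,\wt F(\gamma)\\
&=\wt G(\alpha)\,\psi(\delta)\eta_Z\,\wt F(\gamma)
=\wt G(\alpha)\psi(\delta)\wt G(\gamma)\,\eta_C.
\end{align*}
Thus $\wt\eta$ is a natural transformation of exact functors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain} {\rm(3)}]
By Definition~\ref{DefDist}, the $\ws$-inflations are the morphisms $\lambda\wt x\kappa$ with $x$ an $\sfr$-inflation and $\kappa,\lambda$ invertible. So it suffices to show that $\wt x_2\kappa\wt x_1$ is an $\ws$-inflation whenever $T_1,T_2$ are $\sfr$-triangles and $\kappa\co B_1\to A_2$ is invertible in $\wC$.

Write $\kappa^{-1}=\wt u^{-1}\wt a$ with $u\in\W$. Then $\wt a$ is invertible and $\wt a\kappa=\wt u$. Take an $\sfr$-triangle $T_3$ with extension $a\delta_2$. Proposition~\ref{PropLift} gives an isomorphism $(\wt a,\beta,1)\co QT_2\to QT_3$, whence
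\[ \beta\,\wt x_2\kappa\wt x_1=\wt x_3\wt a\kappa\wt x_1=Q(x_3ux_1). \]
By (MR4), the right-hand side equals $Q(w'xw)$ for an $\sfr$-inflation $x$ and some $w,w'\in\W$. Hence $\wt x_2\kappa\wt x_1$ is an $\ws$-inflation. This proves (C4), and (C4$'$) is dual.
\end{proof}

\section{Relation to the known construction}\label{SecRel}

\subsection{The resulting structures}

Under the hypotheses of \cite[Theorem~3.5]{NOS}, both constructions have the universal property of Theorem~\ref{ThmMain}~(2). They are therefore isomorphic by a unique exact functor compatible with $(Q,\mu)$. It sends the class of a fraction
\[ C\xleftarrow{\ \ovl v\ }Z\overset{\ovl\delta}{\dashrightarrow}X\xleftarrow{\ \ovl u\ }A \]
to $\wt u^{-1}\wt\delta\,\wt v^{-1}$. In particular, we obtain the same structures in all the examples of \cite[\S4]{NOS}, including Serre and Verdier quotients.

\subsection{The proofs}

The following parts of the original argument are no longer needed.
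\begin{itemize}
\item[(a)] The construction of $\wE$ in \cite[\S3.2]{NOS} first shows that an extension killed by $\W$ on one side is also killed on the other. It then treats an equivalence relation on fractions, their addition, the two actions and their functoriality. Definition~\ref{DefE} and Proposition~\ref{PropFrac} replace all of this.
\item[(b)] Independence of the realization from representatives, exactness of the connecting maps, and invariance of inflations under isomorphisms are proved there by three separate arguments. Here the first two are cases of Proposition~\ref{PropLift}, and the third is part of Definition~\ref{DefDist}.
\item[(c)] Condition (MR1) serves there to keep the comparison maps between denominators inside $\oS$, where (MR3) applies. The proof of Proposition~\ref{PropLift} applies (MR3) only to the denominators themselves, so (MR1) plays no role.
\end{itemize}

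Several short steps are adapted from \cite{NOS} and were reproved above. Lemmas~\ref{LemN} and~\ref{LemWeakKer} correspond to Lemma~3.30 and the first half of Proposition~3.31 there. The identification of $Q$ uses the device of Lemma~3.2 there. The transport of the mapping cone in the proof of (C3), and the pushout along $a$ in the proof of (C4), also follow \cite[\S3.4]{NOS}. Proposition~\ref{PropLift} is modelled on the verification of the morphism axiom for a Verdier quotient \cite{V}.

\end{document}
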